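\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbK{\mathbb{K}}
\def\fA{\mathfrak{A}}
\def\fB{\mathfrak{B}}
\def\fC{\mathfrak{C}}
\def\fN{\mathfrak{N}}
\def\fU{\mathfrak{U}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\Hph{\mathcal{H}^{\mathrm{ph}}}
\def\Zh{\widehat{Z}}
\def\DD{\mathsf{D}}
\def\id{\mathrm{id}}
\def\ext{\mathrm{ext}}
\def\cl{\mathrm{cl}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator*{\colim}{colim}

\title{Colimits and global observables\\ in quantum non-Abelian gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute Fredenhagen's universal algebra, the colimit of the gauge invariant observables of all contractible regions, for quantum gauge theories with an arbitrary compact Lie group and bosonic or fermionic matter. We work non-perturbatively, on Hamiltonian lattices and in the continuum loop representation. The answer is governed by the subgroup $Z$ of the centre that acts trivially on matter: the irreducible representations are exactly 't~Hooft's electric and magnetic flux sectors for $Z$. The gauge invariant observables form an ordinary cosheaf if and only if $Z$ is trivial. The proofs rest on an exact and local solution of the non-Abelian part of the Gauss law, which turns every such theory into an Abelian gauge theory with structure group $Z$ and neutral matter.
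\end{abstract}

\paragraph*{Keywords:} non-Abelian gauge theory, universal algebra, cosheaves, flux sectors, Gauss law
\paragraph*{MSC 2020:} 81T13, 81T05, 81T25, 46L60

\tableofcontents

\section{Introduction and summary}

An algebraic quantum field theory assigns an algebra $\fA(U)$ of observables to each region $U$ of space, and one would like the algebras of small regions to determine those of large ones. For an open cover $\{U_\alpha\}$ of $U$ this is the \emph{cosheaf property}
\begin{equation}\label{eqn:cosheaf}
\colim\Big(\coprod_{\alpha,\beta}\fA(U_\alpha\cap U_\beta)\rightrightarrows\coprod_\alpha\fA(U_\alpha)\Big)\ \stackrel{\cong}{\longrightarrow}\ \fA(U)~.
\end{equation}
Coproducts of noncommutative algebras are free products. We therefore ask for (\ref{eqn:cosheaf}) only when any two points lie in a common member of the cover, so that the cover sees the commutation relations. If the algebras are known only on the poset $\DD(M)$ of contractible regions of a manifold $M$, the natural candidate for the global algebra is Fredenhagen's \emph{universal algebra} \cite{Fre90}
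\begin{equation}\label{eqn:universal}
\fA^\ext(M):=\colim_{K\in\DD(M)}\fA(K)~.
\end{equation}

Gauge invariant observables are the standard obstacle to this programme. On a contractible region they cannot distinguish a flat connection from the trivial one, so (\ref{eqn:cosheaf}) fails in classical pure gauge theory for every non-trivial structure group. For the quantum Maxwell field, the universal algebra misses the flat connections and admits unquantized magnetic charges \cite{DL12,FL16}. Benini, Schenkel and Szabo \cite{BSS15} proposed to keep track of gauge transformations and to replace colimits by homotopy colimits, and they showed that this repairs both defects in classical $U(1)$ theory. Later work developed descent for categorified quantum theories, with finite gauge groups as examples \cite{BPSW21}, and dg-categorical quantizations of lattice gauge theory \cite{BPS23}. To our knowledge, the colimit (\ref{eqn:universal}) itself has not been computed for a quantum non-Abelian gauge field with local degrees of freedom. It has thus been unclear how much there is to repair.

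The physics literature points to the centre of the structure group, which labels 't~Hooft's flux sectors \cite{tH79} and acts as a one-form symmetry \cite{GKSW15}. The work closest to ours is that of Casini, Huerta, Mag\'an and Pontello \cite{CHMP21}, who argued on the lattice that Wilson loops neutral under the centre are generated by local operators. Haag duality and a weak form of additivity for lattice gauge theories are proved in \cite{HSSS25}, and an axiomatic analysis is given in \cite{CM25}. These results concern the operators that local observables generate in one given representation. To compute a colimit one must also find all relations among them, or equivalently all of their representations.

In this paper we do so for an arbitrary compact Lie group $G$, possibly disconnected or finite, coupled to matter. We treat the Hamiltonian lattice theory \cite{KS75} and the continuum loop representation \cite{AL95,Bae96} on a closed connected manifold $M$ of dimension $d\geq2$. Colimits are taken in von Neumann algebras. Let $Z$ be the group of central elements of $G$ that act trivially on matter, and let $\Zh$ be its character group. Our results are the following.
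\begin{itemize}
\item[(A)] \emph{The theory is unitarily equivalent to a gauge theory with structure group $Z$ and neutral matter, by a unitary that enlarges the support of an observable by a bounded amount.} In the continuum this amount can be made arbitrarily small. In general one first adds decoupled neutral degrees of freedom. This is unnecessary for lattice $SU(N)$ Yang-Mills theory and lattice chromodynamics.
\item[(B)] \emph{The universal algebra is the enveloping von Neumann algebra of an explicit $C^\ast$-algebra, whose irreducible representations are labelled by $H^2(M,Z)\times H_1(M,\Zh)$.} For finite $Z$ this reads
\begin{equation}\label{eqn:sectors}
\fA^\ext(M)\ \cong\ \prod_{m\in H^2(M,Z)}\ \prod_{q\in H_1(M,\Zh)}B(\Hph_q)~,
\end{equation}
where $\Hph_q$ is the space of physical states with electric flux $q$.
\item[(C)] \emph{The cosheaf property (\ref{eqn:cosheaf}) holds on all open subsets of $M$ if and only if $Z$ is trivial.}
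\item[(D)] \emph{For $d\geq3$, two theories are locally equivalent on all closed $d$-manifolds, in the sense of Subsection~\ref{sub:equiv}, if and only if their groups $Z$ are isomorphic.}
\end{itemize}
We prove (A) and (B) both on lattices with a block structure (Subsection~\ref{sub:blocks}) and in the continuum. Statements (C) and (D) concern the continuum.

Thus the two Abelian defects addressed in \cite{BSS15} are the only ones that occur for any $G$, and they are carried by $Z$ alone. For $SU(N)$ with quarks, and for pure $SO(3)$, $G_2$ or $E_8$ theory, the ordinary colimit of gauge invariant observables is already the correct global algebra. By (A), the physical Hilbert space of these theories is a tensor product of local factors with no constraint left.

The idea is that a small block of the gauge field can serve as its own Higgs field. The loops and matter inside the block carry every representation of $G/Z$, so they contain a reference frame, with which the neighbouring links can be dressed. Gauge fixing by means of Higgs or composite fields goes back to \cite{FS79,tH81}, and reductions to the centre appear in \cite{MP79,dFP01}. What we add is an exact and local isomorphism of operator algebras, and the resulting computation of colimits. It does not conflict with the no-go theorems for local dual Hamiltonians in \cite{GHJ+26}, which concern canonical transformations preserving the fundamental commutators.

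Two limitations should be kept in mind. The lattice results hold at every coupling, but we prove nothing about the continuum limit of the dynamics. The loop representation is kinematical, like the setting of \cite{BSS15}, and is built on generalized rather than smooth connections.

The paper is organized as follows. In Section~\ref{sec:local} we define the observable algebras on a graph, finite or infinite, that is divided into finitely many blocks. In Section~\ref{sec:centre} we construct the frames, prove (A), and find generators for the local algebras. In Section~\ref{sec:lattice} we classify the representations of these generators and obtain (B) for graphs. In Section~\ref{sec:continuum} we identify the continuum theory with the theory on an infinite graph and deduce the continuum statements. Appendix~\ref{app:blocks} contains the representation theory of a block, and Appendix~\ref{app:crossed} recalls the facts on crossed products that we use.

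\section{\label{sec:local}Local gauge field observables}

\subsection{Gauge theory on a graph}
Let $G$ be a compact Lie group with centre $Z_G$. The matter at one point is described by a separable $\bbZ_2$-graded Hilbert space $S$, with a continuous even unitary representation of $G$ that is isomorphic to its conjugate, and an even invariant unit vector $\Omega$. Examples are $S=\bbC$ for pure gauge theory, $S=L^2(\bbR^n)$ for scalars in an orthogonal representation, and $S=\Lambda(F\oplus\overline F)$ for fermions in a representation $F$. We set
\begin{equation}
Z:=\{z\in Z_G\,:\,z\text{ acts trivially on }S\}~.
\end{equation}

Let $\Gamma$ be a graph with vertex set $\Gamma_0$ and set of oriented edges $\Gamma_1$, of any cardinality. Its kinematical Hilbert space is
\begin{equation}
\cH(\Gamma):=L^2(G^{\Gamma_1})\otimes\bigotimes_{x\in\Gamma_0}S~.
\end{equation}
We use Haar probability measures and graded tensor products. Infinite tensor products are taken with respect to $\Omega$. The compact gauge group $G^{\Gamma_0}$ acts on the matter factors, and on holonomies by $h_e\mapsto g_{s(e)}h_e\,g_{t(e)}^{-1}$. Its invariant vectors form the physical Hilbert space $\Hph$.

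For a subgraph $\Lambda\subseteq\Gamma$, let $\fB(\Lambda)$ be the algebra of gauge invariant bounded operators on $\cH(\Lambda)$, regarded as operators on $\cH(\Gamma)$. The algebras of disjoint subgraphs commute in the graded sense. Call a vertex of $\Lambda$ \emph{interior} if all edges of $\Gamma$ at this vertex belong to $\Lambda$. Averaging the gauge transformations at the interior vertices gives a central projection $P(\Lambda)\in\fB(\Lambda)$. Imposing the Gauss law, as in \cite{KR05}, gives the observable algebra
\begin{equation}\label{eqn:A}
\fA(\Lambda):=P(\Lambda)\,\fB(\Lambda)~.
\end{equation}
An inclusion $\Lambda\subseteq\Lambda'$ induces the homomorphism $a\mapsto P(\Lambda')\,a$, and $\fA(\Gamma)=B(\Hph)$. We identify representations of $\fA(\Lambda)$ with representations of $\fB(\Lambda)$ that send $P(\Lambda)$ to $1$.

All homomorphisms and representations of von Neumann algebras are normal and unital. To show that a cocone $j$ into a von Neumann algebra is a colimit, it suffices to show that every cocone of representations on a Hilbert space is $\rho\circ j$ for a unique representation $\rho$. Indeed, if the cocone takes values in a von Neumann algebra $N$, uniqueness forces the image of $\rho$ to commute with the unitaries of $N'$, and hence to lie in $N$.

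\subsection{\label{sub:blocks}Blocks}
Let $T$ be a finite connected simplicial complex. Consider a map $p$ from $\Gamma_0$ to the vertices of $T$ that sends the ends of each edge to equal or adjacent vertices. The \emph{block} $\Gamma^i$ is the full subgraph over the vertex $i$. For an oriented edge $\epsilon$ of $T$, let $E_\epsilon$ be the set of edges of $\Gamma$ over $\epsilon$, oriented like $\epsilon$. We call $p$ a \emph{block structure} if every $E_\epsilon$ is non-empty and every block is connected and \emph{large}. This means that
\begin{itemize}
\item the block has at least $k$ independent cycles, where $k=k(G)$ is fixed in Appendix~\ref{app:blocks};
\item every character of $Z_G/Z$ occurs in the tensor product of its matter spaces.
\end{itemize}
The second condition holds if the block has infinitely many vertices, or if $Z_G/Z$ is finite and the block has at least $|Z_G/Z|$ vertices, see Appendix~\ref{app:blocks}. It is empty in pure gauge theory. The typical example is a fine lattice on a manifold, with the dual cells of a coarse triangulation $T$ as blocks.

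Fix a block structure. For a subcomplex $L\subseteq T$, let $\Gamma^L$ consist of the blocks $\Gamma^i$ with $i\in L$ and the edges $E_\epsilon$ with $\epsilon\subseteq L$. We write $\cH(L)$, $\fB(L)$, $P(L)$ and $\fA(L)$ for the objects assigned to $\Gamma^L$, and $\cG_L=\prod_{i\in L}\cG_i$ for its gauge group. A simplex is identified with the subcomplex of its faces. We denote by $\st i$ the closed star of $i$, and by $L^+$ the union of the closed stars of the vertices of $L$. The projection $P_i$ onto the $\cG_i$-invariant vectors in $\cH(T)$ satisfies
\begin{equation}\label{eqn:Pi}
P_i\in\fB(\st i)~,\qquad P(\st i)\leq P_i~.
\end{equation}

Let $C_n(L)$ be the simplicial chains with coefficients in $\Zh$. Their Pontryagin dual is the compact group $C^n(L)$ of cochains with coefficients in $Z$, which we write multiplicatively. The pairing is $\langle-,-\rangle$, the differentials are $\partial$ and $\delta$, and $C^n_\cl$ denotes the cocycles. A cochain $b\in C^1(T)$ acts on holonomies by multiplying $h_e$ by $b(\epsilon)$ for all $e\in E_\epsilon$. This defines the electric flux operators
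\begin{equation}
(V(b)\Psi)(h):=\Psi(h\cdot b)~.
\end{equation}
If $b$ is supported in $L$, then $V(b)\in\fB(L)$. Since $Z$ is central and acts trivially on $S$, the operator $V(\delta\lambda)$ is the gauge transformation that equals $\lambda_i$ on the block $\Gamma^i$.

\section{\label{sec:centre}Reduction to the centre}

\subsection{Frames}
We shall show that every block contains a reference frame for $\cG_i/Z$, where $Z$ is embedded as the constant gauge transformations. Choose a spanning tree of $\Gamma^i$, and let $\ell_i$ be the set of remaining edges. Extend $y\in G^{\ell_i}$ by $1$ on the tree. The map
\[
(u,y)\longmapsto\big(u_{s(e)}\,y_e\,u_{t(e)}^{-1}\big)_e
\]
identifies $(\cG_i\times G^{\ell_i})/G$ with the space of holonomies on the block, and it preserves the Haar measures. Hence $\cH(\Gamma^i)$ is the representation of $\cG_i$ induced from the representation
\begin{equation}\label{eqn:Ri}
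R_i:=L^2(G^{\ell_i})\otimes\bigotimes_{x\in\Gamma^i}S
\end{equation}
of the constant subgroup $G$, which acts on $G^{\ell_i}$ by conjugation. The group $Z$ acts trivially on $R_i$. By Appendix~\ref{app:blocks}, every irreducible representation of $G/Z$ occurs in $R_i$.

To make the multiplicities uniform we add a \emph{spectator} to each block. This is a graded Hilbert space $\cX$ with trivial gauge action, whose even and odd parts have the same infinite dimension $\kappa\geq\dim\cH(\Gamma)$. Every irreducible representation of $G/Z$ has multiplicity $\kappa$ in both the even and the odd part of $R_i\otimes\cX$. The same is true for $L^2(G/Z)\otimes\cX$, so these two graded representations are isomorphic. Inducing to $\cG_i$ gives an even equivariant unitary
\begin{equation}\label{eqn:frame}
\cH(\Gamma^i)\otimes\cX\ \cong\ L^2(\cG_i/Z)\otimes\cK_i~,
\end{equation}
where $\cG_i$ acts by left translation on the first factor and trivially on $\cK_i\cong\cX$. In the rest of this section, $\cH(L)$ and $\fB(L)$ include the spectators over $L$. They will be removed in Subsection~\ref{sub:families}.

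Spectators are often unnecessary. Suppose that $\Gamma$ is finite, that $\dim G>0$, and that $S$ is purely even or contains an odd invariant vector, such as a baryon. Suppose also that each block has one more cycle and one more vertex than largeness requires. The class functions of the extra holonomy then make all multiplicities in $R_i$ countably infinite, and the odd invariant vector, if present, supplies both parities. So (\ref{eqn:frame}) holds with $\cX=\bbC$ and a separable $\cK_i$.

\subsection{Dressed variables}
By (\ref{eqn:frame}), a vector in $\cH(L)$ is a function $\Psi(u,h)$ with values in $\bigotimes_{i\in L}\cK_i$. Here $u\in\cG_L$, the variable $h$ collects the holonomies in the sets $E_\epsilon$ with $\epsilon\subseteq L$, and $\Psi(u\lambda,h)=\Psi(u,h)$ for all $\lambda\in C^0(L)$. We make the measure preserving change of variables
\begin{equation}\label{eqn:dress}
k_e:=u_{s(e)}^{-1}\,h_e\,u_{t(e)}~.
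\end{equation}
Gauge transformations now act only on $u$, while $\lambda$ acts by $(u,k)\mapsto(u\lambda,k\cdot\delta\lambda)$.

The group $Z$ acts freely on $G^{E_\epsilon}$ by simultaneous multiplication. Applying a Borel section of $G\to G/Z$ to one edge of $E_\epsilon$ gives a factorization
\begin{equation}\label{eqn:edge}
L^2(G^{E_\epsilon})\cong L^2(Z)\otimes\cK_\epsilon
\end{equation}
in which $Z$ translates the first factor. We apply it to the variables $k$, and denote the resulting $Z$-valued coordinates by $z\in C^1(L)$. With $\cK_L$ the tensor product of the $\cK_\tau$ over the vertices and edges $\tau$ of $L$, we obtain
\begin{equation}\label{eqn:Q}
\cH(L)\cong L^2(Q_L)\otimes\cK_L~,\qquad
Q_L:=\frac{\cG_L\times C^1(L)}{\{(\lambda,\delta\lambda):\lambda\in C^0(L)\}}~.
\end{equation}
The gauge group acts on the compact group $Q_L$ by left translation. Its image is a closed normal subgroup with quotient $C^1(L)/\delta C^0(L)$, whose characters are the $1$-cycles of $L$.

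Let $\fC(L)\subseteq\fB(L)$ be the von Neumann algebra generated by
\begin{itemize}
\item the factors $\fN_\tau:=B(\cK_\tau)$, for the vertices and edges $\tau$ of $L$;
\item the operators $V(b)$, $b\in C^1(L)$, which translate $z$;
\item the operators $W(c)$ of multiplication by $\langle z,c\rangle$, for the $1$-cycles $c$ of $L$.
\end{itemize}
These operators do not depend on the subcomplex used to define them. Indeed, they leave $u$ fixed, and the change of variables on an additional edge involves only $u$ and the holonomies over that edge. In particular, $\fN_\tau\subseteq\fB(\tau)$. The $\fN_\tau$ commute with each other in the graded sense. They commute with the even operators $V(b)$ and $W(c)$, which satisfy
\begin{equation}\label{eqn:Weyl}
V(b)\,W(c)\,V(b)^\ast=\langle b,c\rangle\,W(c)~.
\end{equation}
Thus $\fC(L)$ is the algebra of gauge invariant operators of a $Z$-gauge theory on $L$ with neutral matter $\cK_L$.

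\subsection{Generators and Gauss law}
For $g\in\cG_i$ define $r_i(g)\in\fB(i)$ by $(r_i(g)\Psi)(u,h):=\Psi(ug,h)$. We shall show that
\begin{equation}\label{eqn:generators}
\fB(L)=\fC(L)\vee\{r_i(g):i\in L,\ g\in\cG_i\}''~.
\end{equation}
In the variables (\ref{eqn:dress}) we have
\begin{equation}\label{eqn:r}
r_i(g)=r^L_i(g)\prod_{i\in\epsilon\subseteq L}D_\epsilon(g)
\end{equation}
on $\cH(L)$. Here $r_i^L(g)$ is right translation on $Q_L$, and $D_\epsilon(g)$ substitutes $g_{s(e)}^{-1}k_e\,g_{t(e)}$ for $k_e$, $e\in E_\epsilon$, with $g$ extended by $1$ outside the block. The operator $D_\epsilon(g)$ commutes with the translations by $Z$ in (\ref{eqn:edge}), which generate a maximal Abelian algebra on $L^2(Z)$. Hence $D_\epsilon(g)\in\fC(\epsilon)$.

The products of a multiplication operator $f\in C(Q_L)$ with a right translation span a weakly dense $\ast$-subalgebra of $B(L^2(Q_L))$. Averaging over the gauge group is a normal conditional expectation. It fixes the right translations and replaces $f$ by a function on $C^1(L)/\delta C^0(L)$. Therefore $\fB(L)$ is generated by $B(\cK_L)$, the $W(c)$, and the right translations $r_i^L(g)$ and $V(b)$. Together with (\ref{eqn:r}) this proves (\ref{eqn:generators}).

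If every $1$-cycle of $L$ is a boundary, each $W(c)$ is a product of operators localized over triangles. We conclude that
\begin{equation}\label{eqn:additive}
\fB(L)=\bigvee_{\tau\subseteq L}\fB(\tau)\qquad\text{whenever}\quad H_1(L,\Zh)=0~,
\end{equation}
where $\tau$ runs over the simplices of $L$.

It remains to impose the Gauss law. In the variables $(u,k)$ on $T$, the range of $P_i$ consists of the functions that do not depend on the $\cG_i$-component of $u$. So (\ref{eqn:r}) gives the identity
\begin{equation}\label{eqn:Gauss}
r_i(g)\,P_i=\Big(\prod_{\epsilon\ni i}D_\epsilon(g)\Big)P_i\qquad\text{in }\fB(\st i)~.
\end{equation}
From (\ref{eqn:Q}), (\ref{eqn:generators}) and (\ref{eqn:Gauss}) we obtain
\begin{equation}\label{eqn:abelian}
\Hph\cong L^2\big(C^1(T)/\delta C^0(T)\big)\otimes\cK_T~,\qquad
\fC(L)\subseteq\fB(L)\subseteq\fC(L^+)\quad\text{on }\Hph~.
\end{equation}
This is statement (A) for graphs. In particular, a sum of local gauge invariant terms, such as the Kogut-Susskind Hamiltonian, becomes a sum of local terms of the Abelian theory.

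\section{\label{sec:lattice}Colimits and global observables on graphs}

Let $\DD(T)$ be the poset of contractible subcomplexes of $T$. In this section we compute the colimit $\fA^\ext(T)$ of the diagram $L\mapsto\fA(L)$ on $\DD(T)$, for the original theory without spectators.

\subsection{\label{sub:flux}Flux algebra}
We define the \emph{flux algebra} as the $C^\ast$-algebra
\begin{equation}\label{eqn:U}
\fU(T):=\big\{F\in C\big(C^2_\cl(T),\bbK(\Hph)\big)\,:\,F(m\,\delta b)=V(b)F(m)V(b)^\ast\ \text{ for all }m,b\big\}~,
\end{equation}
where $\bbK$ denotes the compact operators. Bounded $\ast$-strongly continuous functions into $B(\Hph)$ with the same equivariance are multipliers of $\fU(T)$.

Let $L\in\DD(T)$ and $a\in\fB(L)$. For a cocycle $m$ choose $b\in C^1(T)$ with $\delta b=m$ on $L$, and set
\begin{equation}\label{eqn:j}
j_L(a)(m):=V(b)\,a\,V(b)^\ast\big\vert_{\Hph}~.
\end{equation}
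The right-hand side depends only on $b|_L$. Two choices of $b|_L$ differ by a coboundary, which acts by a gauge transformation, so (\ref{eqn:j}) is well defined. It is equivariant. It is $\ast$-strongly continuous in $m$, because the compact group of admissible pairs $(m,b)$ maps onto $C^2_\cl(T)$. By Appendix~\ref{app:crossed}, $j_L$ is a normal homomorphism into the enveloping von Neumann algebra $\fU(T)^{\ast\ast}$. The maps $j_L$ send $P(L)$ to $1$ and are compatible with inclusions, so they form a cocone.

The group $H^1(T,Z)$ acts on $\Hph$ through $V$. Let $\Hph_q$ be the eigenspace of the character $q\in H_1(T,\Zh)$. By (\ref{eqn:abelian}), all of these spaces are non-zero. The continuous functions on $H^2(T,Z)$ are central multipliers of $\fU(T)$, so every irreducible representation factors through evaluation at a cocycle $m$, whose class is unique. Averaging over $C^1(T)$ a continuous extension from the orbit of $m$ shows that the image of this evaluation is all of $\bigoplus_q\bbK(\Hph_q)$. The irreducible representations of $\fU(T)$ are therefore
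\begin{equation}\label{eqn:irreps}
F\longmapsto F(m)\big\vert_{\Hph_q}~,\qquad([m],q)\in H^2(T,Z)\times H_1(T,\Zh)~.
\end{equation}

\subsection{\label{sub:families}Local families of representations}
A \emph{local family} on a Hilbert space $\cE$ consists of representations $\pi_i$ of the algebras $\fB(\st i)$ with the following properties.
\begin{itemize}
\item[(i)] $\pi_i(P_i)=1$.
\item[(ii)] For each simplex $\tau$, the representations $\pi_i$ with $i\in\tau$ have a common restriction $\pi_\tau$ to $\fB(\tau)$.
\item[(iii)] If $\tau$ and $\tau'$ are disjoint, then $\pi_\tau$ and $\pi_{\tau'}$ commute in the graded sense.
\end{itemize}
Every simplex $\tau\subseteq\st i$ is a face of a simplex containing $i$, so $\pi_i$ restricts to $\pi_\tau$ for all such $\tau$. We shall show that \emph{for every local family there is a unique non-degenerate representation $\rho$ of $\fU(T)$ on $\cE$ such that}
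\begin{equation}\label{eqn:reconstruct}
\pi_i=\rho\circ j_{\st i}\qquad\text{for all }i~.
\end{equation}

We first reduce to the theory with spectators. Let $\cX_T$ be the tensor product of all spectators and $\gamma$ its grading operator. On the ordinary tensor product $\cH(T)\otimes\cX_T$, a homogeneous $a\in\fB(L)$ acts as $a\otimes\gamma^{|a|}$ and a spectator operator $x$ acts as $1\otimes x$. The enlarged flux algebra is $\fU(T)\otimes\bbK(\cX_T)$, its cocone is the restriction of $j\otimes\id$, and the restrictions of $\pi_i\otimes\id$ form a local family. A representation that induces this family is the identity on $1\otimes B(\cX_T)$, so it has the form $\rho\otimes\id$. Conversely, $\rho\otimes\id$ induces the enlarged family precisely when $\rho$ satisfies (\ref{eqn:reconstruct}). We may therefore use the results of Section~\ref{sec:centre}.

Any two simplices are disjoint or lie in a common star. Hence all commutation relations among the $\fN_\tau$, the operators $V$ of single edges and the operators $W$ of single triangles continue to hold on $\cE$. For $b\in C^1(T)$ and $c\in C_2(T)$, with components $b_\epsilon$ and $c_\tau$, set
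\begin{equation}
v(b):=\prod_\epsilon\pi_\epsilon\big(V(b_\epsilon)\big)~,\qquad
w(c):=\prod_\tau\pi_\tau\big(W(\partial c_\tau)\big)~.
\end{equation}
These are unitary representations, $v$ is continuous by normality, and (\ref{eqn:Weyl}) gives
\begin{equation}\label{eqn:covariance}
v(b)\,w(c)\,v(b)^\ast=\langle\delta b,c\rangle\,w(c)~.
\end{equation}
If $\lambda\in C^0(T)$ is supported at $i$, then $V(\delta\lambda)P_i=P_i$ in $\fB(\st i)$, so $v(\delta\lambda)=1$ by (i). If $c'\in C_3(T)$ is supported on one simplex $\tau$, then $w(\partial c')=\pi_\tau(W(\partial\partial c'))=1$. Thus $v$ is a representation of $A:=C^1(T)/\delta C^0(T)$, and $w$ is a representation of $C_2(T)/\partial C_3(T)$. The latter is the character group of $C^2_\cl(T)$, so $w$ is a representation of the algebra $C(C^2_\cl(T))$. By (\ref{eqn:covariance}) it is covariant for the action $m\mapsto m\,\delta b$ of $A$.

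The representations of the factors $\fN_\tau$ combine to a representation of $B(\cK_T)$ that commutes with $v$ and $w$. To see this, order the $\tau$ and multiply the odd elements of $\fN_\tau$ by the grading operators of all earlier factors. This produces commuting representations of finitely many type~I factors, and these always extend to the tensor product.

By (\ref{eqn:abelian}) and Appendix~\ref{app:crossed},
\begin{equation}\label{eqn:Ucrossed}
\fU(T)\ \cong\ \big(C(C^2_\cl(T))\rtimes A\big)\otimes\bbK(\cK_T)~.
\end{equation}
Under this isomorphism the generators $b$, $c$ and $x\in B(\cK_T)$ become the functions
\[
m\mapsto V(b)~,\qquad m\mapsto\langle m,c\rangle\,W(\partial c)~,\qquad m\mapsto x~.
\]
For generators supported over one simplex $\tau$, these are $j_\tau(V(b))$, $j_\tau(W(\partial c))$ and $j_\tau(x)$. So there is a unique $\rho$ for which (\ref{eqn:reconstruct}) holds on these generators. Since $H_1(\st i,\Zh)=0$, it then holds on all of $\fC(\st i)$.

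Both $\pi_i$ and $\rho\circ j_{\st i}$ send $P_i$ to $1$, so by (\ref{eqn:Gauss}) they agree on $r_i(g)$. Applying this at every vertex and using (ii), they agree on $r_{i'}(g)$ for all $i'\in\st i$. Now (\ref{eqn:reconstruct}) follows from (\ref{eqn:generators}).

\subsection{Colimit of the canonical diagram}
Let $(\pi_L)$ be a cocone of representations on $\DD(T)$. Stars and simplices are contractible, and so is the union of two disjoint simplices with a shortest edge path between them. Together with (\ref{eqn:Pi}), this shows that the $\pi_{\st i}$ form a local family. The resulting $\rho$ satisfies $\pi_\tau=\rho\circ j_\tau$ for all simplices. By (\ref{eqn:additive}) it satisfies $\pi_L=\rho\circ j_L$ for all $L\in\DD(T)$, and it is unique. We have proved that
\begin{equation}\label{eqn:main}
\fA^\ext(T)\ \cong\ \fU(T)^{\ast\ast}~.
\end{equation}
With (\ref{eqn:irreps}), this is statement (B) for graphs.

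The canonical map $\fA^\ext(T)\to\fA(T)=B(\Hph)$ is evaluation at the trivial cocycle. Its image is the commutant of $V(H^1(T,Z))$. It is therefore surjective if and only if $H^1(T,Z)=0$, and injective if and only if $H^2(T,Z)=0$. For pure $U(1)$ theory these two groups describe the missing flat connections and the fractional magnetic charges. In general, (\ref{eqn:j}) multiplies the holonomy around a plaquette lying over a simplex by the flux of $m$ through it. In the representation (\ref{eqn:irreps}), the Kogut-Susskind Hamiltonian thus becomes the twisted Hamiltonian of \cite{tH79}.

\section{\label{sec:continuum}Colimits and global observables on manifolds}

\subsection{Continuum observables}
Let $M$ be a closed connected piecewise linear manifold of dimension $d\geq2$, for example a triangulated smooth manifold. All polyhedra and balls below are compact and piecewise linear; see \cite{RS72} for the elementary facts that we use.

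For a polyhedron $K\subseteq M$, let $\cH(K)$ be the Hilbert space direct limit of the spaces $\cH(\Lambda)$ over the finite piecewise linear graphs $\Lambda\subseteq K$. The connecting isometries pull back functions of holonomies and insert $\Omega$ at new vertices. This is the loop representation \cite{AL95,Bae96}. It carries an action of the group $G^K$ of all maps $K\to G$. Every graph can be subdivided so that each open edge lies in $K$ or in its complement. Hence $\cH(K)$ is a tensor factor of $\cH(K')$ for $K\subseteq K'$.

We define $\fB(K)$, $P(K)$ and $\fA(K)$ as in (\ref{eqn:A}), imposing the Gauss law at the interior points of $K$. These depend only on $K$ and $d$, and $\fA(M)=B(\Hph)$. For an open set $U\subseteq M$ we put $\fA(U):=\colim_{K\subseteq U}\fA(K)$. The poset $\DD(M)$ in (\ref{eqn:universal}) consists of the contractible polyhedra.

Let $C_n(M)$ be the direct limit under subdivision of the simplicial chains with coefficients in $\Zh$, and let $C^n(M)$ be its Pontryagin dual. These complexes compute $H_n(M,\Zh)$ and $H^n(M,Z)$. The group $C^1(M)$ acts on holonomies by multiplication. Formulas (\ref{eqn:U}) and (\ref{eqn:j}) therefore define a flux algebra $\fU(M)$ and a cocone $(j_K)$ on $\DD(M)$, by the same arguments as before.

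\subsection{\label{sub:comparison}Comparison with graphs}
Let $T$ be a triangulation of $M$ and $T'$ its second barycentric subdivision. We shall identify the continuum theory with the theory on an infinite graph with a block structure over $T$.

A \emph{chord} is the intersection of a simplex of $T'$ with a line in its affine span that meets its interior. Let $\Gamma$ have the vertex set $M$ and, for each chord, one edge from its midpoint to each of its other points. After subdivision, each edge of a piecewise linear graph lies in a unique chord of the simplex that contains its interior. For finitely many points on a chord, the holonomies between consecutive points and the holonomies from the midpoint are related by a measure preserving change of variables. Hence $\cH(M)=\cH(\Gamma)$, equivariantly. For a subcomplex of $T'$, the tensor factor of the underlying polyhedron is that of the subgraph formed by its points and chords.

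For a vertex $v$ of $T'$, let $p(v)$ be a vertex of $T$ whose barycentric coordinate is maximal at $v$. Choose a vertex $v_\sigma$ in each simplex $\sigma$ of $T'$, and set $p(x):=p(v_\sigma)$ on the interior of $\sigma$. Then $x$ lies in the open star of $p(x)$. In particular, $p$ maps the points of a simplex of $T$ to vertices of that simplex. The sets $E_\epsilon$ are non-empty because the subgraph of the edge $\epsilon$ is connected.

The blocks are connected. Indeed, an interior point of $\sigma$ is joined to $v_\sigma$ through the midpoint of a chord of $\sigma$, and adjacent vertices of $T'$ in one block are joined through the midpoint of their edge. A vertex $v$ of $T'$ corresponds to a chain $\tau_0<\dots<\tau_r$ of simplices of $T$, and $i=p(v)$ lies in $\tau_0$. Adjoining $i$ to this chain gives a vertex of the same block that is equal or adjacent to both $v$ and $i$. Finally, the block $\Gamma^i$ contains the star of $i$ in $T'$. As $d\geq2$, it has infinitely many vertices and independent cycles, so it is large.

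Thus $p$ is a block structure. Write $|L|$ for the polyhedron of a subcomplex $L\subseteq T$. Since $x$ lies in the open star of $p(x)$, the continuum and graph algebras are related by
\begin{equation}\label{eqn:sandwich}
\fB(|L|)\subseteq\fB(L)\subseteq\fB(|L^+|)~,\qquad P(|\st i|)\leq P_i~.
\end{equation}
As $T$ can be arbitrarily fine, (\ref{eqn:abelian}) proves statement (A) in the continuum.

We also obtain additivity. \emph{Let $K$ be a polyhedron with $H_1(K,\Zh)=0$, covered by a family of open subsets of $M$. Then}
\begin{equation}\label{eqn:contadd}
\fB(K)\subseteq\bigvee_X\fB(X)~,
\end{equation}
\emph{where $X$ runs over the balls contained in members of the family.} To see this, choose $T$ so that $K=|L|$ and each $|\tau^+|$ with $\tau\subseteq L$ lies in such a ball, and apply (\ref{eqn:additive}) and (\ref{eqn:sandwich}).

\subsection{Colimit of the canonical diagram}
We first compare the flux algebras. The groups $C_0(M)$ and $C_1(M)$ are the chain groups of $\Gamma$, so $p$ defines a chain map to $C_\bullet(T)$ in degrees $0$ and $1$. For $n\geq2$, decompose $C_n(M)$ as the direct sum of the chains carried by the open simplices $\tau$ of $T$. On the summand of $\tau$ set inductively $p:=s_\tau\circ p\circ\partial$, where $s_\tau$ is a contraction of the augmented chain complex of $\tau$. The result is a chain map that sends $C_\bullet(|\tau|)$ to $C_\bullet(\tau)$. By induction on the dimension it is left inverse to subdivision, so it is a quasi-isomorphism. The operator $V(b)$ of Section~\ref{sec:local} equals $V(p^\ast b)$.

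Restriction along $p^\ast$ is an isomorphism $\fU(M)\cong\fU(T)$. Its inverse extends $F\in\fU(T)$ by
\[
F(p^\ast m\cdot\delta b):=V(b)\,F(m)\,V(b)^\ast~.
\]
Every cocycle on $M$ has this form. If $p^\ast m\cdot\delta b=p^\ast m'\cdot\delta b'$, then $m'=m\,\delta\beta$, and $\beta$ can be chosen so that $b^{-1}b'\,p^\ast\beta$ is a coboundary. The extension is therefore well defined, and it is continuous by compactness. Under this isomorphism, $j_{|L|}$ is the restriction of $j_L$ for every $L\in\DD(T)$.

Any two points of $M$ lie in the interior of a ball. By compactness there is a triangulation in which any two closed stars lie in a common ball. Let $T$ be a subdivision of it, so fine that each $|(\st i)^+|$ lies in one of the old closed stars $K_i=|L_i|$. Both $j_{K_i}$ and $j_{\st i}$ are restrictions of $j_{L_i}$. By (\ref{eqn:sandwich}), $j_{K_i}$ therefore restricts to $j_{\st i}$.

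Now let $(\pi_K)$ be a cocone of representations on $\DD(M)$, and let $\pi_i$ be the restriction of $\pi_{K_i}$ to $\fB(\st i)$. Property (i) of a local family follows from (\ref{eqn:sandwich}). Properties (ii) and (iii) hold because any two of the $\pi_i$ factor through the representation of one ball. By Subsection~\ref{sub:families} there is exactly one $\rho$ satisfying (\ref{eqn:reconstruct}), and any representation inducing $(\pi_K)$ must be this one.

By (\ref{eqn:sandwich}), the cocones $\pi$ and $\rho\circ j$ agree on every $|\st i|$. Given $K\in\DD(M)$, choose a regular neighbourhood $K'$ of $K$, which is again contractible. By (\ref{eqn:contadd}), $\fB(K)$ lies in the algebra generated by balls contained in the sets $K'\cap|\st i|$. Hence $\pi_{K'}$ and $\rho\circ j_{K'}$ agree on $\fB(K)$, that is, $\pi_K=\rho\circ j_K$. We have proved that
\begin{equation}\label{eqn:maincont}
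\fA^\ext(M)\ \cong\ \fU(M)^{\ast\ast}~.
\end{equation}
With (\ref{eqn:irreps}), this is statement (B). For finite $Z$, the algebra $\fU(M)$ is a finite direct sum of the algebras $\bbK(\Hph_q)$, which gives (\ref{eqn:sectors}).

\subsection{Cosheaf property}
Suppose that $Z$ is trivial, and let $\{U_\alpha\}$ be an open cover of an open set $U\subseteq M$ in which any two points lie in a common member. A representation of the left-hand side of (\ref{eqn:cosheaf}) is a cocone $\pi$ on the polyhedra contained in some $U_\alpha$. We shall show that it extends uniquely to a cocone on all polyhedra in $U$.

Fix a polyhedron $K\subseteq U$. For a triangulation $T$, let $L$ be the union of the closed stars that meet $K$. By compactness we can choose $T$ so fine that $|(\st i)^+|\cup|(\st i')^+|$ lies in some $U_\alpha$, for all vertices $i,i'$ of $L^+$. Then $\pi$ gives representations $\pi_i$, $i\in L^+$, with the properties (i)--(iii). As in Subsection~\ref{sub:families}, they combine to a representation $\sigma$ of $\fC(L^+)=B(\cK_{L^+})$.

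The non-zero projection $P:=\prod_{i\in L}P_i$ commutes with all gauge invariant operators. By (\ref{eqn:generators}) and (\ref{eqn:Gauss}) we have $P\,\fB(L)\subseteq P\,\fC(L^+)$. Since $\fC(L^+)$ is a factor, there is a unique homomorphism
\begin{equation}
\theta:\fB(L)\longrightarrow\fC(L^+)~,\qquad P\,\theta(a)=P\,a~.
\end{equation}
For each star contained in $L$, the representation $\sigma\circ\theta$ agrees with $\pi_i$ on the generators (\ref{eqn:generators}), again by (\ref{eqn:Gauss}). It sends $P(K)\geq P$ to $1$. By (\ref{eqn:sandwich}) it restricts to a representation of $\fA(K)$ that agrees with $\pi$ on all sufficiently small subpolyhedra of $K$.

Apply this to a polyhedron $K'\subseteq U$ containing $K$ in its interior, and restrict the result to $\fA(K)$. By (\ref{eqn:contadd}), this restriction is determined by the values of $\pi$ on arbitrarily small balls. It is thus independent of all choices, and these restrictions form the unique extension of $\pi$. This proves (\ref{eqn:cosheaf}).

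Suppose now that $Z$ is non-trivial. Take $U\cong S^1\times\bbR^{d-1}$, covered by the interiors of all balls in $U$, and a $1$-cocycle $b$ on $U$ with holonomy $z\neq1$. Conjugation by $V(b)$ defines an automorphism of $\fA(U)$ that fixes the algebra of every ball. It multiplies the Wilson loop along $S^1$, taken in an irreducible representation on which $z$ acts non-trivially, by a phase different from $1$. This Wilson loop is non-zero in $\fA(M)$, so (\ref{eqn:cosheaf}) is not surjective. Statement (C) follows.

Even for non-trivial $Z$, the global algebra can be recovered from an ordinary colimit. Replace $S$ by $S\otimes(\bbC\oplus F\oplus\overline F)$ with $F$ faithful. The enlarged theory satisfies (\ref{eqn:cosheaf}), and $\fA(M)$ is the corner of its global algebra in which no particle of the new kind is present.

\subsection{\label{sub:equiv}Local equivalence}
Call two theories $(G,S)$ and $(G',S')$ \emph{locally equivalent} on $M$ if the following holds for every $\eta>0$. After placing spectators at finitely many points, there is a unitary between the physical Hilbert spaces such that it and its inverse carry the observables of any polyhedron $K$ into the observables of every polyhedron containing the $\eta$-neighbourhood of $K$.

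If $Z\cong Z'$, use the same fine triangulation and the same spectator $\cX$ for both theories. In (\ref{eqn:abelian}), absorb each $\cK_\epsilon$ into the factor at the initial vertex of $\epsilon$. All vertex factors are then isomorphic to $\cX$, so the two Abelian theories coincide. By (\ref{eqn:abelian}) and (\ref{eqn:sandwich}), the original theories are locally equivalent.

Conversely, by (\ref{eqn:contadd}) a local equivalence with small $\eta$ identifies the algebras generated on the physical Hilbert spaces by all contractible polyhedra. By (\ref{eqn:maincont}), the commutant of this algebra is Abelian, with one minimal projection for each $q\in H_1(M,\Zh)$. For $d\geq3$ and every $n\geq1$ there is a closed $d$-manifold with $H_1(M,\bbZ)=\bbZ/n\bbZ$. One may take a lens space if $d=3$, and the boundary of the product of a punctured lens space with a $(d-2)$-ball if $d\geq4$. Local equivalence on these manifolds gives $|\Zh/n\Zh|=|\Zh'/n\Zh'|$ for all $n$. These orders determine a finitely generated Abelian group, so $Z\cong Z'$. This proves statement (D).

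\appendix

\section{\label{app:blocks}Representations contained in a large block}
We shall show that, for a large block, the representation $R_i$ in (\ref{eqn:Ri}) contains every irreducible representation of $G/Z$.

Descending chains of closed subgroups of a compact Lie group stabilize. Hence there are finitely many elements $a_1,\dots,a_k\in G$ whose common centralizer is $Z_G$. This defines $k=k(G)$. The group $G/Z_G$ acts on $G^k$ by conjugation, with trivial stabilizer at $(a_1,\dots,a_k)$. By the slice theorem this point has an invariant open neighbourhood of the form $G/Z_G\times D$. So $L^2(G^k)$ contains the regular representation of $G/Z_G$.

Let $\mu$ be an irreducible representation of $G/Z$. By largeness, the matter space of the block contains an irreducible representation $\nu$ with the same central character. Any irreducible summand $\xi$ of $\mu\otimes\overline\nu$ is a representation of $G/Z_G$, so it occurs in $L^2(G^k)$. Frobenius reciprocity gives $\mu\subseteq\xi\otimes\nu\subseteq R_i$.

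Finally, the set of characters of $Z_G$ that occur in $S$ contains $1$, is closed under inversion, and has common kernel $Z$. It therefore generates the character group of $Z_G/Z$ as a monoid. Every character thus occurs in a finite tensor power of $S$, and if $Z_G/Z$ is finite, the power $|Z_G/Z|$ suffices for all of them. This justifies the criteria for largeness in Subsection~\ref{sub:blocks}.

\section{\label{app:crossed}Crossed products and multipliers}
Let a compact Abelian group $A$ act continuously on a compact space $X$ by $m\mapsto m\cdot b$, and set $(V(b)\psi)(z):=\psi(zb)$ on $L^2(A)$. The non-degenerate representations of $C(X)\rtimes A$ are the covariant pairs of representations of $C(X)$ and $A$. Since $A$ is amenable, the regular representation is faithful \cite{Wil07}. It sends $b$ to the constant function $m\mapsto V(b)$, and $f\in C(X)$ to the function whose value at $m$ is multiplication by $z\mapsto f(m\cdot z)$. An element $\varphi\in C(X\times A)$ of the crossed product is sent to the integral kernel
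\[
F(m;z,z')=\varphi(m\cdot z,z^{-1}z')~.
\]
These are exactly the continuous kernels with $F(m\cdot b;z,z')=F(m;zb,z'b)$. Continuous kernels are dense in $C(X,\bbK(L^2(A)))$, and averaging over $A$ shows that the equivariant ones are dense among the equivariant functions. Hence
\begin{equation}
C(X)\rtimes A\ \cong\ \big\{F\in C\big(X,\bbK(L^2(A))\big):F(m\cdot b)=V(b)F(m)V(b)^\ast\big\}~.
\end{equation}
Tensoring with $\bbK(\cK_T)$ gives (\ref{eqn:Ucrossed}).

It remains to check that the homomorphisms (\ref{eqn:j}) are normal. Let $a_n\uparrow a$ be a bounded increasing net in $\fB(L)$, and let $F\in\fU(T)$. The functions
\[
m\longmapsto\big\|F(m)^\ast\,j_L(a-a_n)(m)\,F(m)\big\|
\]
are continuous and decrease to zero pointwise, because $F(m)$ is compact. By Dini's theorem they converge uniformly. Hence $\rho(j_L(a_n))\uparrow\rho(j_L(a))$ in every non-degenerate representation $\rho$ of $\fU(T)$, as required.

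\end{document}
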